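\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Spec}{Spec}

\title{Push-forward of smooth measures and morphisms without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

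\begin{document}

\begin{abstract}
Aizenbud, Avni and Carmeli showed that the push-forwards of smooth measures along a quasi-transitive morphism of $p$-adic varieties form a sheaf with finite-dimensional stalks. We prove that, in every dimension, finite-dimensionality over all $p$-adic fields forces the morphism to have no blow-up in codimension $0$. We prove the converse for a class that contains all quasi-transitive morphisms and all morphisms of relative dimension at most $2$. For this class we thus obtain a necessary and sufficient criterion. We also answer two of their questions in the negative.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main Results}
Let $X$ be a smooth variety over a $p$-adic field $F$, and let $\phi\colon X\to Y$ be a morphism. For $y\in Y(F)$, let $\cG_y(X)$ be the space of germs at $y$ of the measures $\phi_*\mu$, where $\mu$ runs over the space $\cM_c^\infty(X(F))$ of smooth compactly supported measures. We call $\cG_y(X)$ the \emph{stalk} at $y$. Following Aizenbud, Avni and Carmeli \cite{AAC}, a morphism over a finitely generated field $K$ of characteristic $0$ is \emph{$\cM$-finite} if all its stalks are finite-dimensional, for every embedding of $K$ into a $p$-adic field.

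\begin{question}\label{que:main}
Which geometric property of $\phi$ is equivalent to $\cM$-finiteness?
\end{question}

The components of $X$ can be treated one at a time, and $Y$ can be replaced by the closure of the image. So we assume throughout that $X$ is irreducible and $\phi$ is dominant, and we allow $Y$ to be singular. Put $n=\dim X$, $d=\dim X-\dim Y$ and $X_y=\phi^{-1}(y)_{\mathrm{red}}$. Fix a smooth dense open set $Y^\circ\subset Y$ over which $\phi$ is smooth.

\begin{defn}[{\cite{HMS}}]
The \emph{relative conormal variety} $\Lambda\subset T^*X$ is the closure of the union of the conormal bundles of the fibers over $Y^\circ$. Write $\Lambda_x$ and $\Lambda_y$ for its fibers over $x\in X$ and $y\in Y$. We say that $\phi$ has \emph{no blow-up} (in codimension $0$) if $\dim\Lambda_y\le n$ for all $y$.
\end{defn}

\begin{introtheorem}[\S\ref{sec:nec}]\label{thm:A}
Every $\cM$-finite morphism has no blow-up. More precisely, suppose that $\phi$ is defined over $K$ and that $\dim\Lambda_y>n$ for some $y$. Then, for every sufficiently large prime $p$, there is an embedding of $K$ into a $p$-adic field over which $\phi$ has an infinite-dimensional stalk.
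\end{introtheorem}

Call a vector field \emph{vertical} if $D\phi$ kills it. Let $E_x\subset T_xX$ be the space of values at $x$ of vertical vector fields that are regular near $x$. For $j\ge0$, consider the condition
\[
(*_j)\qquad \dim\{x\in X_y\mid \dim E_x\le j\}\le j\quad\text{for every geometric point $y$ of $Y$}.
\]
The scheme $\mathfrak B_\phi\subset T^*X$ of \cite[\S3]{AAC} has fibers $E_x^\perp$, and $\phi$ is \emph{quasi-transitive} if the fibers of $\mathfrak B_\phi\to Y$ have dimension at most $n$. This says exactly that $(*_j)$ holds for all $j$. It implies that $\phi$ has no blow-up, since $\Lambda\subset\mathfrak B_\phi$. The main theorem of \cite{AAC} bounds the stalks of quasi-transitive morphisms, so it is a special case of the following.

\begin{introtheorem}[\S\ref{sec:stalks}]\label{thm:B}
Let $\phi$ be a morphism with no blow-up over a $p$-adic field $F$. Assume $(*_j)$ for $0\le j\le d-3$. Then $\dim\cG_y(X)$ is finite and bounded independently of $y\in Y(F)$.
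\end{introtheorem}

For $d\le2$ no vector fields are required at all. We obtain a complete answer to Question~\ref{que:main} in the following cases.

\begin{introcor}\label{cor:C}
Assume that $d\le2$, or that $\dim X\le4$, or that $(*_j)$ holds for $0\le j\le d-3$. Then $\phi$ is $\cM$-finite if and only if it has no blow-up.
\end{introcor}

The next theorem settles the first and third questions of \cite[\S1.4]{AAC}.

\begin{introtheorem}[Examples~\ref{ex:thom} and~\ref{ex:def}]\label{thm:D}
There is an $\cM$-finite morphism $\A^7\to\A^3$ with no stratification satisfying Thom's condition $A_\phi$. Moreover, $\cM$-finiteness is not stable under smooth deformations.
\end{introtheorem}

\subsection{Background and Motivation}
The two classical sources of finite-dimensional stalks are Shalika germs and Igusa's asymptotic expansions for maps to a curve \cite{Igu}. For bases of higher dimension, asymptotics of fiber integrals were studied by Loeser \cite{Loe} and, in the archimedean case, by Barlet and Maire \cite{BM}. The finiteness problem was posed in \cite{AAC}, where it is attributed to Kazhdan. For dominant morphisms of smooth varieties, that paper shows that quasi-transitivity is sufficient but not necessary, and that flatness is necessary but not sufficient. We know of no later improvement of either criterion.

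The absence of blow-up lies between these two conditions. It amounts to Thom's condition imposed on the open stratum only \cite{HMS}, and it is the usual hypothesis for forming nearby cycles along regular values; see \cite{Sab} and the recent account \cite{Lia}. The second question of \cite[\S1.4]{AAC} asks whether $\cM$-finiteness is equivalent to having a theory of nearby cycles. If this is read as the absence of blow-up, Theorem~\ref{thm:A} proves one implication in general, and Corollary~\ref{cor:C} proves both in its range.

We borrow from \cite{AAC} the use of vertical vector fields and Artin approximation. The principle that Serre's invariant detects Euler characteristics of Milnor fibers comes from the trace formulas of Nicaise and Sebag \cite{NS,Nic}.

\subsection{Outline of the Proofs}
\subsubsection{Theorem~\ref{thm:A}}
Let $q$ be the size of the residue field. Modulo a prime $\ell\mid q-1$, the volume of a compact $p$-adic manifold becomes a topological invariant. For suitable $F$, the volume of a nearby fiber in a small ball becomes the Euler characteristic of a Milnor fiber. If $\phi$ has blow-up, then the locus where this Euler characteristic jumps moves with the direction of approach to $y$. This produces infinitely many germs modulo $\ell$, while a finite-dimensional stalk allows only finitely many.

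\subsubsection{Theorem~\ref{thm:B}}
Near a divisor of $X_y$ we slice the nearby fibers into curves. These curves depend on a point $s$ of the divisor and a direction $t$ of approach to $y$. The absence of blow-up gives them a simultaneous nodal model. By rigidity of families of curves, each component of the model varies with $s$ only or with $t$ only. So the variables $s$ and $t$ separate in the fiber integrals, and the stalk is finite-dimensional. What is left has codimension at least $2$ in $X_y$, and there we use vector fields and the finiteness of Galois cohomology.

\subsection{Questions}
We have not been able to remove the hypothesis $(*_j)$ for $d\ge3$.

\begin{question}\label{que:conv}
Is every morphism with no blow-up $\cM$-finite?
\end{question}

A positive answer would imply a statement in the spirit of the monodromy conjecture in several variables; see Remark~\ref{rem:mon}. We also do not know whether Theorem~\ref{thm:A} holds for every prime $p$.

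\section{Conormal varieties and fiber integrals}

Geometric statements will be checked over $\C$. An \emph{arc} at $y$ is a map $\gamma\colon(\Delta,0)\to(Y,y)$ from the germ of a smooth curve, with $\gamma(\Delta\smallsetminus0)\subset Y^\circ$. Let $\Lambda_\gamma\subset\Lambda_y$ be the limit of the conormal bundles of $X_{\gamma(\tau)}$ as $\tau\to0$. For $x\in X_y$, let $\psi_\gamma(x)$ be the Euler characteristic of the Milnor fiber of $X\times_Y\Delta\to\Delta$ at $x$.

\begin{thm}[Lagrangian specialization, {\cite[\S4]{Sab}, \cite{Ken}}]\label{thm:spec}
The set $\Lambda_\gamma$ is a finite union of conormal varieties $T^*_{Z_i}X$, and $\psi_\gamma=\sum_i(-1)^{d-\dim Z_i}m_i\,\mathrm{Eu}_{Z_i}$ with all $m_i>0$.
\end{thm}

The Euler obstructions $\mathrm{Eu}_Z$ are linearly independent, so $\psi_\gamma$ determines $\Lambda_\gamma$.

\begin{lem}\label{lem:thom}
Suppose that $\phi$ has no blow-up. If $S\subset X_y$ is irreducible, then $\Lambda_x\subset(T_xS)^\perp$ for general $x\in S$. Every component of $X_y$ has dimension $d$.
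\end{lem}

\begin{proof}
By curve selection, each point of $\Lambda_y$ lies in some $\Lambda_\gamma$. Since $\dim\Lambda_y\le n$, it follows that $\Lambda_y$ is a finite union of conormal varieties. So the tautological $1$-form vanishes on all its subvarieties. Apply this, and generic smoothness, to the components of $\Lambda|_S$ that dominate $S$. This gives the first assertion. Each $\Lambda_x$ contains a linear space of dimension $\dim Y$, so $\dim S\le d$. The opposite inequality for components of fibers always holds.
\end{proof}

We may assume that $Y^\circ$ has a nowhere vanishing top form $\omega_Y$. Let $U\subset X$ be an open set with a nowhere vanishing top form $\omega_X$. For $f\in C_c^\infty(U(F))$ we have $\phi_*(f|\omega_X|)=I_f|\omega_Y|$, where
\[
I_f(y')=\int_{U_{y'}(F)}f\,|\omega_X/\phi^*\omega_Y|,\qquad y'\in Y^\circ(F).
\]
Thus $\cG_y(U)$ is the space of germs at $y$ of the locally constant functions $I_f$. By partitions of unity, $\cG_y(\bigcup U_i)=\sum\cG_y(U_i)$. Also $\cG_y(X\smallsetminus X_y)=0$, and $\dim\cG_y(X)\le1$ for $y\in Y^\circ(F)$.

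\section{$\cM$-finite morphisms have no blow-up}\label{sec:nec}

\subsection{Serre's Invariant}
A compact $F$-analytic manifold $A$ is a finite disjoint union of \emph{boxes}, that is, charts which are products of balls. Their number $\iota(A)\in\Z/(q-1)$ is an invariant of $A$. If $\omega$ is a nowhere vanishing top form, then $\int_A|\omega|$ lies in $\Z[1/p]$ and reduces to $\iota(A)$ \cite{Ser65}. A sphere $\{|u|=c\}\subset F$ has invariant $0$. Below we always take the boxes so small that the given data are in normal form on each of them.

The absolute case of the following construction is due to Nicaise \cite{Nic}. For $P\to X$ and $O\subset X(F)$, write $P(F)_O$ for the preimage of $O$.

\begin{lem}\label{lem:serre}
Let $X$ be an affine variety and $O\subset X(F)$ a compact open set. There is a homomorphism $\iota(-;O)\colon K_0(\mathrm{Var}/X)\to\Z/(q-1)$ such that $\iota(P;O)=\iota(P(F)_O)$ when $P$ is smooth over $F$ and proper over $X$. When $X$ is a point, denote it by $\iota(-)$. For given $P$ and $x\in X(F)$, we have $\iota(P;O)=\iota(P_x)$ for all sufficiently small balls $O$ around $x$.
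\end{lem}

\begin{proof}
By \cite[Theorem 5.1]{Bit}, it suffices to check the blow-up relation. In a box meeting the center, both the box and the center have invariant $1$. The blow-up of the box is a ball bundle over the exceptional divisor, so these two have equal invariants as well.

For the last assertion, by additivity and resolution we may assume that $P$ is smooth and proper over $X$, and that either $P$ maps to $x$ or the ideal of $x$ pulls back to a monomial ideal with simple normal crossings. The first case is clear. In the second case, consider a box meeting $P_x$. In it, $P(F)_O$ has the form $\{|u^e|\le\epsilon\}$ for a multi-index $e\ne0$. Its complement is a finite disjoint union of products with a sphere factor, so the box contributes $1$ to $\iota(P;O)$. By inclusion-exclusion it also contributes $1$ to $\iota(P_x)$. The other boxes contribute nothing once $O$ is small.
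\end{proof}

A \emph{family of discs} over a smooth variety $T$ is an \'etale map $D\to T\times\A^1$ that is an isomorphism over $T\times0$. We write $(t,\tau)$ for the coordinates. A morphism $\cX\to D$ is \emph{semistable} if it is smooth over $\tau\ne0$, the composite $\cX\to T$ is smooth, and $\{\tau=0\}$ is a reduced relative simple normal crossings divisor. We call the smooth locus $P\to T$ of this divisor the \emph{core}.

\begin{lem}\label{lem:core}
Let $\cX\to D$ be semistable with core $P$, and proper over $X\times D$. Fix $O$ and $t_0\in T(F)$. Then $\iota(\cX_{t,\tau}(F)_O)=\iota(P_{t_0};O)$ for all $(t,\tau)$ near $(t_0,0)$ with $\tau\ne0$.
\end{lem}

\begin{proof}
Cover $\cX_{t_0,0}(F)_O$ by disjoint boxes in which $\tau=u_1\cdots u_k$. Such a box contributes $1$ to the left side if $k=1$, and $0$ otherwise. If $H_I$ denote the intersections of the components of $\cX_{t_0,0}$, then $[P_{t_0}]=\sum_I(-1)^{|I|-1}|I|\,[H_I]$. So the box contributes $\sum_i(-1)^{i-1}i\binom ki$ to the right side, which is the same number.
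\end{proof}

\begin{lem}\label{lem:good}
Let $K$ be finitely generated, let $\ell$ be a prime, and fix finitely many classes $Q\in K_0(\mathrm{Var}/K)$. For every large $p$ there is an embedding of $K$ into a $p$-adic field such that $\ell\mid q-1$ and $\iota(Q)\equiv\chi(Q)\pmod\ell$ for each of these classes.
\end{lem}

\begin{proof}
We may assume that the $Q$ are smooth projective varieties. Spread them out over a smooth $\Z[1/\ell]$-algebra $A$ with fraction field $K$. For large $p$ there is a homomorphism $A\to\mathbb F_q$. Enlarge $\mathbb F_q$ so that $q$ and all Frobenius eigenvalues on the $\ell$-adic cohomology of the reductions become $1$ in $\overline{\mathbb F}_\ell$. The lifts $A\to W(\mathbb F_q)$ form a ball, which is not covered by countably many proper subvarieties. So some lift is injective. For it, $\iota(Q)=\#Q(\mathbb F_q)$, and the Lefschetz formula finishes the proof.
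\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
We freely replace $K$ by finite extensions. We may assume that $y\in Y(K)$, that $\dim\Lambda_y>n$, and that $X$ is affine with a nowhere vanishing top form.

\smallskip\noindent\emph{Step 1: a family of arcs.}
Choose a resolution of $\Lambda$ in which the preimage of $\Lambda_y$ is a divisor. Some component $H$ of this divisor has image of dimension greater than $n$. \'Etale coordinates at a general point of $H$ give a family of discs $D$ over a dense open set $T\subset H$, transversal to $H$. Its projection to $Y$ is a family of arcs $\gamma_t$ at $y$. The image of $t$ in $\Lambda_y$ belongs to $\Lambda_{\gamma_t}$, which has dimension $n$. Hence $\Lambda_{\gamma_t}$ is not constant on any dense open subset of $T$. By Theorem~\ref{thm:spec}, neither is $\psi_{\gamma_t}$.

Apply semistable reduction \cite{KKMS} over the generic point of $T$. After replacing $T$ by an \'etale $T$-scheme and $\tau$ by a root, we get a semistable $\cX\to D$ with a proper map $\cX\to X\times_YD$ that is an isomorphism over $\tau\neq0$. Let $P\to X\times T$ be its core. A'Campo's formula \cite{AC} gives $\psi_{\gamma_t}(x)=\chi(P_{x,t})$. This is a constructible function of $(x,t)$.

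\smallskip\noindent\emph{Step 2: a moving jump.}
Let $\psi(x)$ be the value of $\chi(P_{x,t})$ for general $t$. By Step 1, the constructible set $\{(x,t)\mid\chi(P_{x,t})\ne\psi(x)\}$ dominates $T$. After another \'etale base change it has a section $t\mapsto x(t)$. Put $Q_{t',t}=P_{x(t'),t}$. Shrinking $T$, we get integers $\alpha\ne\beta$ with
\[
\chi(Q_{t,t})=\alpha\ \text{ for all }t,\qquad \chi(Q_{t',t})=\beta\ \text{ for general }(t',t).
\]
These properties persist if we replace $T$ by the normalization of an irreducible curve through two general points. So we may assume that $T$ is a curve with an \'etale function $w$. Fix a prime $\ell\nmid\alpha-\beta$.

\smallskip\noindent\emph{Step 3: the choice of $F$.}
The function $w(t')-w(t)$ makes a Zariski neighborhood of the diagonal in $T\times T$ into a family of discs over $T$. Shrink $T$ and this neighborhood so that $[Q]$ is an integer combination of smooth projective families, both on the diagonal and off it. Apply semistable reduction to the families off the diagonal. This involves an \'etale base change of $T$ and a substitution $w(t')-w(t)=\sigma^N$. Fix a $K$-point $t_0$ of the new base, and let $Q^\infty$ be the corresponding combination of the cores at $t_0$. By A'Campo's formula, $\chi(Q^\infty)=\beta$.

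Choose $F$ by Lemma~\ref{lem:good}, applied to $Q_{t_0,t_0}$ and $Q^\infty$. Use $w$ as a coordinate near $t_0$. Since $\iota$ is locally constant in smooth projective families, $\iota(Q_{t,t})\equiv\alpha$ for $t$ near $t_0$. By Lemma~\ref{lem:core}, $\iota(Q_{t+\sigma^N,t})\equiv\beta$ for $(t,\sigma)$ near $(t_0,0)$ with $\sigma\ne0$. For $i\geq 1$ put $t_i=t_0+p^{NMi}$, with $M$ large. For $i<j$, the difference $t_i-t_j$ is the $N$-th power of a small element. Therefore
\begin{equation}\label{eq:jump}
\iota(Q_{t_j,t_j})\equiv\alpha,\qquad \iota(Q_{t_i,t_j})\equiv\beta\pmod\ell\qquad(i<j).
\end{equation}

\smallskip\noindent\emph{Step 4: counting germs.}
Suppose that $\dim\cG_y(X)=r<\infty$. The functions $I_{1_O}$ take values in $\Z[1/p]$. Any $r+1$ of their germs satisfy a linear relation over $\C$, hence one with coprime integer coefficients. So these germs have at most $\ell^r$ distinct reductions modulo $\ell$.

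Take $m>\ell^r$. By Lemma~\ref{lem:serre}, there are balls $O_i$ around $x(t_i)$ with $\iota(P_{t_j};O_i)=\iota(Q_{t_i,t_j})$ for all $i,j\le m$. By Lemma~\ref{lem:core},
\[
I_{1_{O_i}}(\gamma_{t_j}(\tau))\equiv\iota(Q_{t_i,t_j})\pmod\ell
\]
for small $\tau\ne0$. By \eqref{eq:jump}, for $i<j$ the reductions of $I_{1_{O_i}}$ and $I_{1_{O_j}}$ differ along $\gamma_{t_j}$. We have found $m$ distinct reductions, a contradiction.\qed

\section{Nodal models along a divisor of a fiber}\label{sec:nodal}

In this section the base field is any field $\Bbbk$ that embeds into $\C$. We assume that $\phi$ has no blow-up, that $d\ge1$, and that $y\in Y(\Bbbk)$ is not in $Y^\circ$.

\subsection{Projections and Charts}

\begin{lem}\label{lem:proj}
Let $S_0\subset X_y$ be closed and irreducible of dimension $d-1$. There are an affine open set $U\subset X$ meeting $S_0$ and carrying a nowhere vanishing top form, an affine open set $R\subset\A^{d-1}$, and morphisms $r\colon U\to R$ and $z\colon U\to\A^1$, with the following properties. Put $S=S_0\cap U$ and $W=U_y\smallsetminus S$.
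\begin{enumerate}
\item $S=U_y\cap\{z=0\}$, the map $r\colon S\to R$ is finite \'etale, and $(r,z)|_W$ is \'etale.
\item $(\phi,r)$ is smooth over $Y^\circ\times R$.
\item $(\phi,r,z)$ is quasi-finite. It is \'etale at all points of $\phi^{-1}(Y^\circ)$ in a Zariski neighborhood of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r$ generically \'etale on $S_0$. Choose $z$ vanishing on $S_0$ but on no component of $X_y$. Then $(r,z)$ is generically finite on each component containing $S_0$. Shrinking around the generic point of $S_0$ gives (1), except for finiteness, and makes $(\phi,r,z)$ quasi-finite. By Lemma~\ref{lem:thom}, we can also arrange that $\Lambda_x$ annihilates $T_xS$ for $x\in S$ and annihilates $T_xW$ for $x\in W$.

The set of $x$ for which a nontrivial linear combination of the $dr_i$ lies in $\Lambda_x$ is closed, and it misses $U_y$. Removing it gives (2). The analogous set for $dr_1,\dots,dr_{d-1},dz$ misses $W$, which gives (3). Finally, shrink $R$ so that $S\to R$ is finite.
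\end{proof}

\begin{defn}
A \emph{chart} at $y$ is a smooth affine variety $D$ with a smooth map $\tau=(\tau_1,\dots,\tau_m)\colon D\to\A^m$ and a map $\gamma\colon D\to Y$. We require that $\gamma$ send $T:=\{\tau=0\}$ to $y$ and $D^\circ:=\{\tau_1\cdots\tau_m\ne0\}$ into $Y^\circ$.
\end{defn}

Choose a resolution $Y'\to Y$ that is an isomorphism over $Y^\circ$, such that the preimages of $y$ and $Y\smallsetminus Y^\circ$ are simple normal crossings divisors. There are finitely many charts $D\subset Y'$ whose sets $T$ cover $Y'_y$. Given $N\ge1$ and $c\in(\Bbbk^\times)^m$, the substitution $\tau_i=c_i\tau_i'^N$ defines a new chart with the same $T$. We call it a \emph{Kummer cover of order $N$}.

\subsection{Construction of the Model}
We use the following theorem of de Jong and Oort \cite{dJO}, in the pointed form due to Mochizuki.

\begin{thm}[{\cite[Theorem A]{Moc}}]\label{thm:ext}
Let $B^\circ$ be the complement of a normal crossings divisor in a regular scheme $B$. A family of smooth stable pointed curves over $B^\circ$ that extends to a stable pointed curve over the generic points of the divisor extends to one over $B$.
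\end{thm}

\begin{prop}\label{prop:model}
Let $U$ be as in Lemma~\ref{lem:proj} and let $D$ be a chart. There is $N$ such that the following holds once $D$ is replaced by any Kummer cover of order $N$. There is a proper morphism $\cC\to U\times_YD$, which is an isomorphism over $D^\circ$, such that $\pi\colon\cC\to R\times D$ and $Z:=\pi^{-1}(R\times T)$ satisfy:
\begin{enumerate}
\item At each point of $Z$, either $\pi$ is smooth of relative dimension $1$, or it has the \'etale local form $uu'=\tau^e$ with $0\ne e\in\Z_{\ge0}^m$.
\item The part $Z_W$ of $Z$ lying over $W$ is finite \'etale over $W\times T$.
\item The dualizing sheaf has positive degree on every complete curve in a geometric fiber of $Z\to R\times T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cC^0$ be the normalization of the closure of $U\times_YD^\circ$ in $U\times_YD$. Let $\cC\to\cC^0$ be its canonical modification \cite[Theorem 1.31]{Kol}. This is the unique proper modification with canonical singularities and relatively ample canonical class. Uniqueness holds analytically too, since such a modification is the relative $\operatorname{Proj}$ of the canonical algebra of any resolution. It is an isomorphism over the smooth locus, in particular over $D^\circ$. We check (1)--(3) over $\C$, where all Kummer covers of order $N$ are isomorphic.

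\smallskip\noindent\emph{Step 1: codimension one in the base.}
By Lemma~\ref{lem:proj}(2), $\cC^0$ is a smooth relative curve over $R\times D^\circ$. Localize at a generic point of the boundary divisor, and resolve the resulting surface so that the special fiber has normal crossings. If $N$ is divisible by all the multiplicities, the normalized base change has a reduced nodal special fiber. Contracting the exceptional rational tails and bridges keeps it nodal and gives the canonical modification. So, for such $N$, the map $\pi$ is a flat family of nodal curves outside a closed subset of codimension at least $2$ in $R\times D$.

\smallskip\noindent\emph{Step 2: points over $W$.}
Let $\delta$ bound the sizes of the fibers of $(\phi,r,z)$, and take $N$ divisible by $\delta!$. By Lemma~\ref{lem:proj}(3) and Abhyankar's lemma, $\cC^0\to R\times\A^1\times D$ is then \'etale at all points over $W\times T$. So $\cC=\cC^0$ there and $\pi$ is smooth there. Since $W$ is \'etale over $R\times\A^1$, we also get (2).

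\smallskip\noindent\emph{Step 3: capping off.}
Fix $(x,t)\in S\times T$ and put $b=(r(x),t)$. By quasi-finiteness, an analytic neighborhood of $(x,t)$ in $U\times_YD$ is finite over $B\times\{|z|<\epsilon\}$, where $B\subset R\times D$ is a polydisc around $b$. Let $\cN\subset\cC^0$ be its preimage. By Step 2, $\cN$ is \'etale over the points $(b,z)$ with $z\ne0$. After shrinking $\epsilon$ and then $B$, it is \'etale over $B\times\{\epsilon/2<|z|<\epsilon\}$. Over this set it is a disjoint union of coverings $z=w^k$.

Extend these coverings by the same equations to $B\times\{\epsilon/2<|z|\le\infty\}$. We get a normal space $\overline\cN$ that is finite over $B\times\mathbb P^1$. Let $\overline\cN'\to\overline\cN$ be the modification induced by $\cC$. Mark the disjoint sections lying over $z=\epsilon,2\epsilon,\infty$. Each connected component of $\overline\cN'$ is normal and has a section, so it has connected fibers. The family is smooth over $D^\circ$. Outside codimension $2$ in $B$, each component is a stable pointed curve. Indeed, a component of a fiber on which $z$ is nonconstant has at least three marked points, and the canonical class is positive on the others.

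\smallskip\noindent\emph{Step 4: extension.}
These families are projective, hence algebraic over the ring of convergent power series at $b$. Apply Theorem~\ref{thm:ext} over this ring. After shrinking $B$, we get a disjoint union $\cP\to B$ of stable pointed curves that agrees with $\overline\cN'$ outside codimension $2$ in $B$. Since $\cP$ is smooth over $D^\circ$, its nodes have the form $uu'=\tau^e$. These singularities are toric and Gorenstein, so $\cP$ is normal with canonical singularities.

By flatness, the preimage of a set of codimension $2$ in $B$ contains no divisor of $\cP$. Hence the meromorphic functions $z-\epsilon$ and $z-2\epsilon$ have zeros and poles only along the corresponding marked sections. These are disjoint, so $z\colon\cP\to\mathbb P^1$ is holomorphic, and it contracts no fiber component that carries a marked point. Since $\cP$ is normal and $\overline\cN$ is finite over $B\times\mathbb P^1$, we get a proper modification $\cP\to\overline\cN$. By stability, its canonical class is relatively ample. So $\cP=\overline\cN'$ by uniqueness. This proves (1) and (3).
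\end{proof}

\subsection{Separation of Variables}
Let $\widetilde Z\to Z$ be the normalization, and let $\Sigma\subset\widetilde Z$ be the preimage of the nodes. By (1), $\widetilde Z\to R\times T$ is a smooth curve and $\Sigma\to R\times T$ is \'etale. The latter map is also finite, because the nodes lie over $S\times T$.

Call a connected component $Z_v$ of $\widetilde Z$ \emph{inner} if it maps into $S$, and \emph{outer} otherwise. Inner components are proper over $R\times T$. Outer components are finite over $U_y\times T$. Indeed, a contracted curve would be a complete connected component of a fiber of $Z_v\to R\times T$. It would deform to complete curves in all nearby fibers. These are also contracted, as $U$ is affine, and this contradicts (2).

\begin{defn}
The model has \emph{trivial monodromy} if $Z_W$ is trivial over every geometric fiber $\{w\}\times T$, and the following finite \'etale covers of $R\times T$ are geometrically trivial: $\Sigma$, the Stein factorizations of the inner components, and the $3$-torsion of their relative Picard schemes.
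\end{defn}

In characteristic $0$ the geometric fundamental group commutes with products. So there are finite \'etale Galois covers $R'\to R$ and $T'\to T$ such that the base change of $Z$ to $R'\times T'$ has trivial monodromy. The next lemma applies after any such base change, and we keep writing $R$ and $T$ for the bases.

\begin{lem}\label{lem:split}
Suppose that the monodromy is trivial, and that $R$ and $T$ are connected and have rational points. Then each pair $(Z_v,\Sigma\cap Z_v)$ has one of the following forms over $\Bbbk$.
\begin{enumerate}
\item[(R)] It is $(Z_v^0,\Sigma_v^0)\times T$ for a curve $Z^0_v\to R$, and the map to $U$ factors through $Z_v^0$.
\item[(T)] It is $R\times(Z_v^0,\Sigma_v^0)$ for a proper curve $Z_v^0\to T$, and it maps into $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The cover $Z_W$ is pulled back from $W$. The union of the outer components is the normalization of $U_y\times T$ in $Z_W$, so it is a product with $T$. Its intersection with $\Sigma$ is a union of irreducible components of the preimage of $S\times T$. So outer components are of type (R).

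Let $Z_v$ be inner. Its Stein factorization is $(R\times T)_L$ for a finite extension $L/\Bbbk$. Over this base it is a curve of genus $g$ with $\nu$ marked points, and $2g-2+\nu>0$ by Proposition~\ref{prop:model}(3). The marked points and the $3$-torsion of the Jacobian are pulled back from $\Spec L$. So the family is induced by a morphism $\mu\colon(R\times T)_L\to\mathfrak M$, where $\mathfrak M$ is an $L$-form of the fine moduli space of such curves with level $3$ structure.

We claim that $\mu$ factors through one of the projections, and check this over $\C$. Suppose that it does not factor through $T$. Then there are $s_1,s_2$ with $\mu(s_1,t)\ne\mu(s_2,t)$ for general $t$. Given $s\in R$, choose a smooth connected curve $C\to R$ whose image contains $s,s_1,s_2$. There are only finitely many non-isotrivial families of type $(g,\nu)$ over $C$ \cite{IS}, and hence only finitely many nonconstant maps $C\to\mathfrak M$. So $\mu(s,t)$ takes finitely many values for general $t$, and is therefore independent of $t$. This proves the claim. In case (R), the map to $S$ is constant along $T$, because $S$ is finite over $R$.
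\end{proof}

\section{Bounding the stalks}\label{sec:stalks}

\subsection{Codimension One}
Let $\Bbbk=F$, and let $U$ be as in Lemma~\ref{lem:proj}. Fix the following \emph{data}: finitely many charts $D\subset Y'$ whose sets $T$ cover $Y'_y$; their Kummer covers of order $N$, with $c$ running over representatives of the finite group $(F^\times/F^{\times N})^m$; and, for each cover, a model as in Proposition~\ref{prop:model} together with $R'$ and $T'$.

\begin{prop}\label{prop:codim1}
The space $\cG_y(U)$ is finite-dimensional. Its dimension is bounded in terms of $F$, $n$, the number of Kummer covers, the Galois groups and numbers of geometric components of $R'$ and $T'$, and the numbers of components and nodes of the geometric fibers of $Z$.
\end{prop}

\begin{proof}
Since $Y'\to Y$ is proper, $I_f$ vanishes near $y$ if and only if $I_f\circ\gamma$ vanishes near every $t\in T(F)$ in every Kummer cover. Fix one cover $D$. Put $\Gamma=\prod_{t\in T(F)}\Gamma_t$, where $\Gamma_t$ is the space of germs at $t$ of functions on $D^\circ(F)$. We must bound the span of the $I_f\circ\gamma$ in $\Gamma$.

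Let $\omega$ be the pullback to $\cC$ of the relative $1$-form $\omega_X/(\phi^*\omega_Y\wedge dr)$. Then
\[
I_f(\gamma(\delta))=\int_{R(F)}J_f(s,\delta)\,ds,\qquad\text{where}\quad J_f(s,\delta)=\int_{\cC_{s,\delta}(F)}f\,|\omega|.
\]
We will prove two assertions:
\begin{enumerate}
\item[(i)] Near each point of $R(F)\times T(F)$, the function $J_f$ does not depend on $s$.
\item[(ii)] All the $J_f(s,\cdot)$ lie in one subspace $V\subset\Gamma$ of bounded dimension.
\end{enumerate}
These suffice. By (i) and the compactness of the support of $f$, on any finite set of points $t$ the germs of $I_f\circ\gamma$ agree with those of a finite Riemann sum, which lies in $V$. As $V$ is finite-dimensional, this forces $I_f\circ\gamma\in V$.

\smallskip\noindent\emph{Step 1: reduction to trivial monodromy.}
If $G$ is the Galois group of $R'$, then every $F$-point of $R$ lifts to a twist of $R'$ by an element of the finite set $H^1(F,G)$. The same holds for $T$. Twisting preserves triviality of the monodromy. It is enough to prove (ii) separately for the points $(s,t)$ that lift to a given pair of connected components of twists. So we may use Lemma~\ref{lem:split}.

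The new bases are affine, so each is covered by at most $n+1$ open sets over which the relative cotangent lines along all the $\Sigma_v^0$ are trivial. Restrict to such sets and fix generators of these lines. For a pair $(s,t)$, with fixed lifts, this gives a nonzero cotangent vector on each branch of each node of $Z_{s,t}$. We use local coordinates $u$ having these differentials.

\smallskip\noindent\emph{Step 2: the form $\omega$.}
The form $\omega$ has no zeros or poles over $D^\circ$. So, up to a unit, it equals $\tau^a\,du$ at a smooth point of $Z$, and $\tau^au^j\,du/u$ at a node. Here $a\in\Z^m$ and $j\in\Z$. The exponent $a=a_v$ is constant on $Z_v\smallsetminus\Sigma$, and $\omega_v=(\tau^{-a_v}\omega)|_{Z_v\smallsetminus\Sigma}$ is a nowhere vanishing relative form.

Near an $F$-point of $\Sigma$ in a fiber we have $|\omega_v|=c\,|u|^j|du/u|$ for a constant $c$. Put $\theta=1-q^{-1}$. Extend $|\omega_v|$ to a finitely additive measure by giving a small disc $\{\val u\ge M\}$ the mass
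\[
c\,\theta\,\frac{q^{-jM}}{1-q^{-j}}\quad\text{if }j\ne0,\qquad\qquad -c\,\theta M\quad\text{if }j=0.
\]
We denote the resulting integral by $\mathrm{p.v.}\!\int$.

At a node $o$, our coordinates satisfy $uu'=\kappa_o\tau^{e_o}$ for a unit $\kappa_o$ on the base. The restriction of $\kappa_o$ to the locus of nodes depends only on the chosen cotangent vectors, and it is an invertible regular function. If $j=0$, the two branches have the same exponent $a_o$, and we let $\rho_o$ be the residue of $\omega_v$ on either of them.

\smallskip\noindent\emph{Step 3: the local formula.}
We claim that, near $b=(s,t)$,
\begin{equation}\label{eq:local}
J_f=\sum_v|\tau^{a_v}|\ \mathrm{p.v.}\!\int_{Z_{v,b}(F)}f\,|\omega_v|
\ +\ \sum_o f(o)\,|\rho_o(b)|\,|\tau^{a_o}|\,\lambda_o\big(\kappa_o(b)\tau^{e_o}\big).
\end{equation}
The second sum runs over the $F$-rational nodes of $Z_b$ with $j=0$. If the branches are rational, then $\lambda_o=\theta\cdot(\val+1)$. If they are conjugate over a quadratic extension $L$, then $\lambda_o$ is a constant, depending only on $L$, times the indicator function of the norms from $L$.

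To see this, cover the compact support of $f$ in $Z_b(F)$ by disjoint small coordinate neighborhoods in $\cC(F)$. Choose them so that $f$ and the absolute values of the units above are constant on each. A neighborhood of a smooth point contributes as stated. At a node with rational branches, take the neighborhood $\{\val u,\val u'\ge M\}$ and put $A=\val(\kappa_o\tau^{e_o})$. The contribution is $f(o)\,c\,\theta\,|\tau^a|\sum_{i=M}^{A-M}q^{-ji}$, and
\[
\sum_{i=M}^{A-M}q^{-ji}=
\begin{cases}
\dfrac{q^{-jM}}{1-q^{-j}}+|\kappa_o\tau^{e_o}|^j\dfrac{q^{jM}}{1-q^{j}},&j\ne0,\\[8pt]
-M-M+(A+1),&j=0.
\end{cases}
\]
The first two terms give the masses assigned to the two branches. When $j=0$, the last term gives $\lambda_o$.

At a node with conjugate branches, the exponents $a$ and $a+je_o$ of the branches agree, so $j=0$. The branches contribute nothing to the first sum. The nearby fiber is the conic $N_{L/F}(u)=\kappa_o\tau^{e_o}$. Its set of $F$-points is either empty or a torsor under the compact group of elements of norm one, and $|du/u|$ is a Haar measure. This proves \eqref{eq:local}, and hence (i).

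\smallskip\noindent\emph{Step 4: separation.}
By Rosenlicht's lemma, a unit on a product of smooth connected varieties with rational points is a product of units on the factors. We may ignore the components $Z_v$ without $F$-points.

If $Z_v$ has type (R), it follows that $\omega_v=h(t)\omega_v^0$, with $h$ a unit and $\omega^0_v$ a form on $Z_v^0$. Its term in \eqref{eq:local} is $|h(t)||\tau^{a_v}|$ times a number depending only on $f$ and $s$. If $Z_v$ has type (T), then $\omega_v=h(s)\omega^0_v$, and $f$ is constant on $\{s\}\times Z_v^0(F)$. Its term is $|\tau^{a_v}|\,\mathrm{p.v.}\!\int_{Z^0_{v,t}(F)}|\omega_v^0|$ times a number depending only on $f$ and $s$.

Since the monodromy is trivial, the rational nodes form sections over $R\times T$, and the field of definition of the branches is constant along each. The value $f(o)$ depends only on $s$. Both $|\rho_o|$ and $\kappa_o$ are products of a function of $s$ and a function of $t$. Finally, $\lambda_o$ is a linear combination of $1$ and either $\val$ or a quadratic character. So the term of $o$ lies in a fixed subspace of $\Gamma$ of dimension at most $2$. This proves (ii).
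\end{proof}

\subsection{Vertical Vector Fields}
Fix an embedding $F\subset\C$.

\begin{lem}\label{lem:forms}
There is a constant $c(\phi)$ with the following property. Any set of points $x\in X(F)$ whose complex germs $(X,x)$ are isomorphic over $Y$ falls into at most $c(\phi)$ classes under $F$-analytic isomorphism of germs over $Y$.
\end{lem}

\begin{proof}
For two points $x,x'$ of the set, let $\Iso_j(x,x')$ be the $F$-variety of $Y$-isomorphisms between their $j$-th infinitesimal neighborhoods. It is a torsor under the linear algebraic group $\Iso_j(x,x)$. The images of $\Iso_i\to\Iso_j$ are closed, so for large $i$ they stabilize to a nonempty variety $I_j(x,x')$. For $j\ge1$, the map $I_{j+1}\to I_j$ is surjective and its fibers are torsors under a unipotent group. So every $F$-point of $I_1(x,x')$ lifts to a formal isomorphism over $F$. By Artin approximation \cite{Art}, it also lifts to an $F$-analytic isomorphism over $Y$.

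Fix $x_0$ in the set and put $G=I_1(x_0,x_0)$. The $I_1$ form a groupoid, so $I_1(x,x')$ has an $F$-point whenever the $G$-torsors $I_1(x_0,x)$ and $I_1(x_0,x')$ are isomorphic. Hence there are at most $|H^1(F,G)|$ classes. This number is finite \cite[III, \S4]{Ser97}. It is bounded in terms of $\dim G$ and $|\pi_0(G)|$, because over $F$ there are only finitely many \'etale groups of given order and connected reductive groups of given dimension.

It remains to bound $|\pi_0(G)|$. We may assume that $X$ is affine and $Y\subset\A^m$. By the uniform Artin--Rees theorem \cite{DO}, there is $j$ such that
\[
\operatorname{Im}D\phi\cap\mathfrak m_x^{j+1}\mathcal O_X^m\subset\mathfrak m_x^2\operatorname{Im}D\phi
\]
for all closed points $x$. So every element of the Lie algebra of $\Iso_j(x_0,x_0)$ has the same linear part as a vertical vector field vanishing at $x_0$. Hence $G$ has finite index in the image of $\Iso_j(x_0,x_0)$ in $\mathrm{GL}(T_{x_0}X)$. These images form a constructible family, so they have boundedly many components.
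\end{proof}

\begin{prop}\label{prop:leaf}
Let $U\subset X$ be open, and let $S\subset U_y$ be closed, smooth and connected.
\begin{enumerate}
\item[(a)] If $E_x\not\subset T_xS$ for all $x\in S$, then $\cG_y(U)=\cG_y(U\smallsetminus S)$.
\item[(b)] If $E_x=T_xS$ for all $x\in S$, then $\dim\cG_y(U)/\cG_y(U\smallsetminus S)\le c(\phi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in S(F)$. Let $\xi_1,\dots,\xi_k$ be vertical vector fields that are independent at $x$, and let $V$ be a small complementary submanifold through $x$. The map $(t,v)\mapsto\exp(t_1\xi_1)\cdots\exp(t_k\xi_k)v$ identifies a neighborhood $O_x$ with $B\times V$, where $B$ is a ball. On it, $\phi$ factors through $V$. So the push-forward of a measure on $O_x$ depends only on its image in $V$.

In case (a), take $k=1$ with $\xi_1(x)\notin T_xS$, and take $V$ containing the germ of $S$. Every smooth measure on $V$ is the image of one supported in $(B\smallsetminus0)\times V$. This proves (a).

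In case (b), take $k=\dim S$, so that $S(F)\cap O_x=B\times\{x\}$. Modulo $\cG_y(U\smallsetminus S)$, the push-forward depends only on the germ at $x$ of the image in $V$. So $O_x$ contributes at most one dimension to the quotient. The complex flows show that the isomorphism class of the complex germ $(X,x)$ over $Y$ is locally constant on $S(\C)$. If $S(F)\ne\emptyset$, then $S(\C)$ is connected, and Lemma~\ref{lem:forms} gives representatives $x_1,\dots,x_c$ with $c\le c(\phi)$. Every point of $S(F)$ has a neighborhood that embeds over $Y$ into one of the $O_{x_i}$. So these $c$ neighborhoods span the quotient.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
First fix $y\in Y(F)$ outside $Y^\circ$. By Lemma~\ref{lem:thom} and noetherianity, there are finitely many open sets $U_i$ as in Lemma~\ref{lem:proj} such that $X'=X_y\smallsetminus\bigcup U_i$ has dimension at most $\max(d-2,0)$. (If $d=0$, none are needed.) By Proposition~\ref{prop:codim1}, $\cG_y(X\smallsetminus X')$ is finite-dimensional.

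Let $S\subset X'$ be irreducible of dimension $k$. Then $\dim E_x\ge k$ for general $x\in S$. This is trivial if $k=0$, and it follows from $(*_{k-1})$ otherwise. So a smooth dense open subset of $S$ satisfies (a) or (b) of Proposition~\ref{prop:leaf}. By noetherian induction, $X'$ has a finite stratification by such sets, each open in the union of itself and the later ones. Adding them back one at a time shows that $\cG_y(X)$ is finite-dimensional.

For uniformity, by noetherian induction it suffices to bound the stalks on a dense open subset of each irreducible closed set $A\subset Y\smallsetminus Y^\circ$. Take $\Bbbk=F(A)$ and let $y\in Y(\Bbbk)$ be the generic point of $A$. The sets $U_i$, the data of Proposition~\ref{prop:codim1} (still with $c\in(F^\times)^m$), and the stratification of $X'$ can all be constructed over $\Bbbk$. They are of finite type. The properties used above are those in the definition of a chart, in Lemma~\ref{lem:proj} and in Proposition~\ref{prop:model}, together with trivial monodromy and conditions (a) and (b). All of these spread out over a dense open subset of $A$. Specializing at its $F$-points gives data with bounded numerical invariants, and stratifications with boundedly many components. The bounds of Propositions~\ref{prop:codim1} and~\ref{prop:leaf} are therefore uniform on this subset.
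\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The first and third cases follow from Theorems~\ref{thm:A} and~\ref{thm:B}. If $\dim X\le4$ and $d\ge3$, then $\dim Y\le1$, and both properties hold. There is no blow-up, because $\Lambda$ is irreducible of dimension $n+\dim Y$ and dominates $Y$. The stalks are finite-dimensional by Igusa's expansions \cite{Igu}, applied after normalizing $Y$.
\end{proof}

\section{Examples}

The first example shows that Theorem~\ref{thm:B} goes beyond quasi-transitivity for bases of every positive dimension.

\begin{example}
Let $h=x_1x_2(x_1+x_2)(x_1+zx_2)+g(x_1,x_2,z,a)$, where $a\in\A^m$ and $g\in(x_1,x_2)^5$ is arbitrary. Consider $\phi=(a,h)$ near $A=\{x_1=x_2=0,\ z\ne0,1\}$. Locally along $A$ we have $|\partial_xh|\ge c|x|^3$ and $|\partial_zh|\le C|x|^4$. So, on a Zariski neighborhood of $A$, the map $\phi$ is smooth off $A$, and $\Lambda|_A$ annihilates $\partial_z$. Thus there is no blow-up. Since $d=2$, Theorem~\ref{thm:B} applies. On the other hand, a vertical flow preserves the cross-ratio of the four tangent lines, as in \cite[\S6]{AAC}. So $E_x=0$ on $A$, and $(*_0)$ fails.
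\end{example}

The next two examples prove Theorem~\ref{thm:D}. The first is built from Perazzo's cubic with vanishing Hessian.

\begin{example}\label{ex:thom}
Define $\phi\colon\A^7\to\A^3$ by $\phi=(a,b,h)$, where
\[
h=x_1u^2+2wuv+x_2v^2,\qquad w=az-b.
\]

\emph{The map $\phi$ is $\cM$-finite.} Blow up $\{u=v=0\}$. The $F$-points of the blow-up are the disjoint union of the open sets $\{v=\lambda u,\ |\lambda|\le1\}$ and $\{u=\lambda v,\ |\lambda|<1\}$. We treat the first; the second is similar. Replace the coordinate $x_1$ by $x=x_1+2w\lambda+x_2\lambda^2$. Then $\phi=(a,b,u^2x)$, and a measure in $\cM_c^\infty$ pulls back to $|u|$ times a measure in $\cM_c^\infty$. So its push-forward is a finite sum of products of a smooth measure in $(a,b)$ and a measure with density
\[
c\longmapsto\int 1_{B_1}(u)\,1_{B_2}(c/u^2)\,\frac{du}{|u|},
\]
where $B_1,B_2$ are balls. This density is locally constant on $F^\times$. Near $0$ it is a multiple of $\val c$ plus a function on the finite group $F^\times/F^{\times2}$. Hence all stalks are finite-dimensional.

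\emph{No stratification of $\phi$ satisfies Thom's condition.} Given a stratification by smooth subvarieties that $\phi$ maps submersively to strata, let $\mathcal L\subset T^*X$ be the union of the conormal bundles of the intersections of strata with fibers. Each $\mathcal L_x$ is a linear space, and $\dim\mathcal L_y\le7$. Condition $A_\phi$ says that $\mathcal L$ is closed. Assume this; then $\Lambda\subset\mathcal L$.

Let $o$ be a point with $a\ne0$ and $x_1=x_2=w=u=v=0$. The cone $\Lambda_o$ contains $da$, $db$ and all limits of multiples of $dh$. Along $x_1=x_2=w=0$ we obtain the covectors $\alpha^2dx_1+2\alpha\beta\,dw+\beta^2dx_2$ for all $\alpha,\beta$. Along the curve $x_1=\epsilon$, $u=\epsilon^2$ through $o$ we have $dh=2\epsilon^3du+\epsilon^4dx_1$, so we obtain $du$. Similarly we obtain $dv$. These covectors span $T_o^*X$, so $\mathcal L_o=T^*_oX$. Now let $a\to0$ with $z$ fixed and $b=az$. We find that $\mathcal L_x=T_x^*X$ on the whole $z$-axis, which lies in $X_0$. So $\dim\mathcal L_0\ge8$, a contradiction.
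\end{example}

\begin{example}\label{ex:def}
Consider the family $\phi_c\colon\A^3\to\A^2$ given by $\phi_c(a,s,x)=(a,x^2+cas)$. It is a variant of L\^e's example of a map without a Milnor fibration. The map $\phi_0$ is quasi-transitive, hence $\cM$-finite. For $c\ne0$, the conormal spaces of the smooth fibers are spanned by $da$ and $2x\,dx+ca\,ds$. So $\Lambda$ contains the full cotangent space at every point of the $s$-axis, and $\dim\Lambda_0=4$. By Theorem~\ref{thm:A}, $\phi_c$ is not $\cM$-finite on any open set meeting the $s$-axis. Every Zariski neighborhood of the origin of the total space meets this axis for all but finitely many $c$. So $\cM$-finiteness is not stable under smooth deformations in the sense of \cite[\S1.4]{AAC}.
\end{example}

\begin{rem}
The forms counted in Lemma~\ref{lem:forms} do occur. For $\phi(x,s)=sx^2$ on $\A^1\times\mathbb G_m$, the $F$-isomorphism class of the germ at $(0,s)$ is the class of $s$ in $F^\times/F^{\times2}$. Since $s$ is not a constant times a square in $F(s)$, this map does not factor through a submersion to a smooth curve on any Nisnevich neighborhood of the generic point of $\{x=0\}$. This is why we use Galois cohomology in place of the Nisnevich covers of \cite[\S4]{AAC}.
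\end{rem}

\begin{rem}\label{rem:mon}
Here is a consequence that a positive answer to Question~\ref{que:conv} would have. Let $\phi=(f_1,\dots,f_m)\colon X\to\A^m$ have no blow-up and be smooth over $\mathbb G_m^m$. Write the tautological $1$-form on the normalization $\Lambda^\nu$ as $\sum\sigma_i\,df_i/f_i$. Each divisor of $\Lambda^\nu$ in $\{\prod f_i=0\}$ dominates a coordinate hyperplane. At its generic point the $df_i/f_i$ are therefore part of a basis of logarithmic forms, so the $\sigma_i$ are regular on $\Lambda^\nu$.

Hence the relative conormal variety of $\phi'(x,s)=(s_if_i(x))_i$, on $X\times\mathbb G_m^m$, is a finite image of $\Lambda^\nu\times\mathbb G_m^m$, and $\phi'$ has no blow-up. Its stalk at $0$ is stable under dilations. If this stalk is finite-dimensional, then for $\mu\in\cM_c^\infty(X(F))$ the numbers $\mu\{\val f_i=k_i\text{ for all }i\}$ satisfy, when all $k_i$ are large, a linear recurrence in each $k_i$ separately. So the corresponding part of the Igusa zeta function $\int\prod|f_i|^{z_i}\,d\mu$ has poles only along hyperplanes $z_i=\mathrm{const}$; compare \cite{Loe}. We do not know how to prove this statement in general.
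\end{rem}

\begin{thebibliography}{KKMS73}
\bibitem[A'C75]{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975).
\bibitem[AAC25]{AAC} A. Aizenbud, N. Avni and S. Carmeli, \emph{Push-forward of smooth measures and strong Thom stratifications}, arXiv:2512.24034.
\bibitem[Art69]{Art} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).
\bibitem[BM93]{BM} D. Barlet and H.-M. Maire, \emph{Asymptotique des int\'egrales-fibres}, Ann. Inst. Fourier 43 (1993).
\bibitem[Bit04]{Bit} F. Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).
\bibitem[dJO97]{dJO} A. J. de Jong and F. Oort, \emph{On extending families of curves}, J. Algebraic Geom. 6 (1997).
\bibitem[DO89]{DO} A. J. Duncan and L. O'Carroll, \emph{A full uniform Artin--Rees theorem}, J. Reine Angew. Math. 394 (1989).
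\bibitem[HMS84]{HMS} J.-P. Henry, M. Merle and C. Sabbah, \emph{Sur la condition de Thom stricte pour un morphisme analytique complexe}, Ann. Sci. \'Ec. Norm. Sup\'er. 17 (1984).
\bibitem[Igu78]{Igu} J.-I. Igusa, \emph{Lectures on forms of higher degree}, Tata Institute of Fundamental Research, 1978.
\bibitem[IS88]{IS} Y. Imayoshi and H. Shiga, \emph{A finiteness theorem for holomorphic families of Riemann surfaces}, in: Holomorphic functions and moduli II, MSRI Publ. 11, Springer, 1988.
\bibitem[KKMS73]{KKMS} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[Ken90]{Ken} G. Kennedy, \emph{Specialization of MacPherson's Chern classes}, Math. Scand. 66 (1990).
\bibitem[Kol13]{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[Lia26]{Lia} X. Liao, \emph{Chern classes of vanishing cycles for maps having no blowups}, arXiv:2611.32080.
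\bibitem[Loe89]{Loe} F. Loeser, \emph{Fonctions z\^eta locales d'Igusa \`a plusieurs variables, int\'egration dans les fibres, et discriminants}, Ann. Sci. \'Ec. Norm. Sup\'er. 22 (1989).
\bibitem[Moc99]{Moc} S. Mochizuki, \emph{Extending families of curves over log regular schemes}, J. Reine Angew. Math. 511 (1999).
\bibitem[Nic11]{Nic} J. Nicaise, \emph{A trace formula for varieties over a discretely valued field}, J. Reine Angew. Math. 650 (2011).
\bibitem[NS07]{NS} J. Nicaise and J. Sebag, \emph{Motivic Serre invariants, ramification, and the analytic Milnor fiber}, Invent. Math. 168 (2007).
\bibitem[Sab85]{Sab} C. Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}, Ast\'erisque 130 (1985).
\bibitem[Ser65]{Ser65} J.-P. Serre, \emph{Classification des vari\'et\'es analytiques $p$-adiques compactes}, Topology 3 (1965).
\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
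\end{thebibliography}

\end{document}
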